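\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{The Markov approximation of periodic Poisson autoregressions with inhibition: a sharp tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much memory a periodic multivariate Poisson autoregression with strong inhibition can have while remaining close, uniformly in time, to a Markov chain driven by the same noise. Khabou, Cohen and Veraart obtained such an approximation when the absolute value of the kernel is contractive in every season, and expected that the positive part should be enough. We prove that it is enough for the positive part to be subcritical over a period, provided that the mass of the kernel beyond lag $n$ is $o(1/n)$. The process then has a unique periodically stationary version and depends on its kernel in a Lipschitz way. We then construct a kernel with nilpotent positive part and tail $O(1/n)$ for which the approximation fails at every order. If the absolute value of the kernel is contractive over a period, no tail condition is needed. Finally, we give a rate in the order of the approximation, which is optimal for power-law kernels with a finite first moment.
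\end{abstract}

\section{Introduction}

Poisson autoregressions are count time series whose intensity is a function of a weighted sum of past counts. They are the discrete-time counterparts of Hawkes processes. Their stability is usually obtained by contraction, following Br\'emaud and Massouli\'e \cite{BM}, Doukhan and Wintenberger \cite{DW} and, in the multivariate case, Debaly and Truquet \cite{DT}.

Khabou, Cohen and Veraart \cite{KCV} introduced a periodic multivariate model with infinite memory. Their Theorem 4.3 states that it can be approximated in $L^1$, uniformly in time, by a Markov chain whose kernel is an exponential polynomial. The theorem gives no rate, and it assumes that
\begin{equation}\label{eq:KCV}
L|\phi^{(v)}_k|\preceq A_k\ \text{ for every season $v$ and lag $k$},\qquad \rho\Big(\sum_{k\ge1}A_k\Big)<1,
\end{equation}
where $\phi$ is the kernel and $L$ is the Lipschitz constant of the jump-rate. Khabou and Talbi \cite{KT} proved continuous-time analogues, also under a contraction condition on $|\phi|$. Condition \eqref{eq:KCV} constrains all the seasons by a single bound, and it penalises inhibition as much as excitation. Removing these two restrictions is the first problem listed in the conclusion of \cite{KCV}.

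For Hawkes processes, stability under a condition on the positive part was proved by Costa \textit{et al.} \cite{CGMT} for compactly supported kernels. Raad \cite{Raad} constructed renewal times for univariate kernels with unbounded support, assuming that $\int t\log_+(t)\,\bar h(t)\,dt<\infty$ for the decreasing envelope $\bar h$ of the kernel. For bounded jump-rates, a finite first moment suffices \cite{BM}. We refer to \cite{CMM} for discrete-time models with finite memory, and to \cite{CL,BK} for recent work on inhibition. For categorical series, Markov approximations and perturbation bounds without contraction are given in \cite{BFG,Truquet}.

We settle both parts of the problem raised in \cite{KCV}. Let $T(n)$ be the mass of the kernel beyond lag $n$.
\begin{enumerate}
\item If $|\phi|$ is contractive over a period, the Markov approximation holds for every summable kernel.
\item If only $\phi_+$ is subcritical over a period, it holds as soon as $T(n)=o(1/n)$, however strong the inhibition. This tail condition is weaker than a finite first moment.
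\item It can fail when $T(n)=O(1/n)$. The relaxation to the positive part is therefore false for general summable kernels.
\end{enumerate}
In the first two cases, the error is at most a constant times the $\ell_1$ error on the kernel.

Our proofs compare the times at which two trajectories differ with a long-range percolation, in the spirit of the disagreement percolation of van den Berg and Maes \cite{vdBM}. The scale $1/n$ is the familiar critical one for percolation on the line \cite{AN,NS} and for couplings of chains of infinite order \cite{Berbee}. In particular, Lemma \ref{lmm:perco} is a random-environment version of a subcriticality result of Aizenman and Newman \cite{AN}, and our counterexample was inspired by the multiscale construction of Newman and Schulman \cite{NS}. The additional difficulties here are that the counts are unbounded and that disagreements of opposite signs can cancel.

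Section \ref{sec:model} recalls the model and Section \ref{sec:stab} deals with its stability. The Markov approximation is in Section \ref{sec:markov} and the counterexample in Section \ref{sec:counter}. The proofs are collected in Appendix \ref{app:proofs}, and the lemmas on which they rely in Appendix \ref{app:lemmas}.

\section{The model}\label{sec:model}
\subsection{Notations}
We fix a dimension $d$ and a period $p$. Absolute values, positive parts, scalar functions and the order $\preceq$ act entrywise on vectors and matrices. We write $|x|_1=\sum_i|x^{(i)}|$, $\one$ for the vector of ones and $\rho(\cdot)$ for the spectral radius. The constant $C$ may change from line to line.

The noise $(N_t)_{t\in\Z}$ is an \textit{iid} sequence, each $N_t$ consisting of $d$ independent unit-rate Poisson processes, and $N_t(x)=(N^{(i)}_t(x^{(i)}))_{i\le d}$. It is adapted to a filtration $(\F_t)$, with $N_t$ independent of $\F_{t-1}$. For $\F_{t-1}$-measurable intensities we have
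\begin{equation}\label{eq:iso}
\E|N_t(\lambda)-N_t(\lambda')|=\E|\lambda-\lambda'|.
\end{equation}

The jump-rate $\psi:\R\to\R_+$ is $L$-Lipschitz, and $c_0,\ell\ge0$ are constants such that
$$\psi(x)\le c_0+\ell x_+\quad\text{for all }x\in\R.$$
If $\psi$ is nondecreasing, as in \cite{KCV}, one can take $\ell=L$. If it is bounded, one can take $\ell=0$.

A \emph{kernel} is a family $\phi=(\phi_k^{(t)})_{t\in\Z,k\ge1}$ of $d\times d$ matrices, $p$-periodic in $t$, such that $\|\phi\|<\infty$, where
$$a_k(\phi)=\max_{t,i,j}|(\phi^{(t)}_k)_{ij}|,\qquad \|\phi\|=\sum_{k\ge1}a_k(\phi),\qquad T_\phi(n)=\sum_{k>n}a_k(\phi).$$
We drop $\phi$ from $a_k$ and $T$ when no confusion can arise.

\subsection{Type I and Type II autoregressions}
Given a periodic baseline $(\mu_t)$ in $\R^d$, the Type I equation is
\begin{equation}\label{eq:model}
Y_t=N_t(\lambda_t),\qquad \lambda_t=\psi\Big(\mu_t+\sum_{k\ge1}\phi^{(t)}_kY_{t-k}\Big).
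\end{equation}
A \emph{solution} is an adapted process satisfying \eqref{eq:model} for all $t\in\Z$. We denote by $Y^{[s]}$ the process that vanishes up to time $s$ and satisfies \eqref{eq:model} afterwards. The autoregression with empty history is $Y=Y^{[0]}$.

The Type II equation has $\phi_k^{(t-k)}$ in place of $\phi^{(t)}_k$. This substitution produces another kernel with the same $a_k$. Type II models are therefore covered by \eqref{eq:model}, and our assumptions are then understood to bear on the substituted kernel.

\subsection{The period matrix}
To a nonnegative kernel $B$ we associate the $pd\times pd$ matrix $K(B)$ with blocks
$$K(B)_{vw}=\sum_{k\ge1:\ v-k\equiv w\ (\mathrm{mod}\ p)}B_k^{(v)},\qquad v,w\in\{1,\dots,p\}.$$
This block is the total influence of season $w$ on season $v$.

\section{Periodic stability}\label{sec:stab}

\begin{Assumption}\label{ass}
At least one of the following conditions holds:
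\begin{itemize}
\item[(a)] $\rho\big(LK(|\phi|)\big)<1$;
\item[(b)] $\rho\big(\ell K(\phi_+)\big)<1$ and $nT(n)\to0$.
\end{itemize}
\end{Assumption}

Condition \eqref{eq:KCV} implies (a). Indeed, it provides a positive vector $x$ with $\sum_kA_kx<x$ entrywise, and $LK(|\phi|)$ then strictly decreases every entry of $(x,\dots,x)$.

Condition (b) puts no bound on the size of the negative part, and its spectral requirement is void for purely inhibitory kernels. Since $nT(n)\le\sum_{k>n}ka_k$, its tail requirement holds for every kernel with a finite first moment. It also holds for $a_k\sim1/(k^2\log k)$, whose first moment is infinite.

\begin{Theorem}\label{thm:stab}
Under Assumption \ref{ass}, Equation \eqref{eq:model} has exactly one solution $\tilde Y$ with $\sup_t\E|\tilde Y_t|_1<\infty$. It is of the form
\begin{equation}\label{eq:causal}
\tilde Y_t=F_t(N_t,N_{t-1},\dots),\qquad F_{t+p}=F_t,
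\end{equation}
and is therefore periodically stationary and periodically ergodic. Moreover, $\E|Y_t-\tilde Y_t|_1\to0$.
\end{Theorem}
\begin{proof}
See Appendix \ref{app:stab}.
\end{proof}

\begin{Remark}
The spectral condition is necessary in the linear case, where $\psi(x)=x_+$, the kernel is nonnegative and the baseline is positive. If a periodically stationary solution has a finite mean, its vector $m$ of seasonal means is positive and satisfies $m=\mu+K(\phi)m$. This forces $\rho(K(\phi))<1$.
\end{Remark}

\section{The Markov approximation}\label{sec:markov}
\subsection{Lipschitz dependence on the kernel}
Given a second kernel $\bar\phi$, let $\bar Y$ be the autoregression with empty history built from $\bar\phi$ and the same $\psi$, $\mu$ and $N$.

\begin{Theorem}\label{thm:lip}
Let $\phi$ satisfy Assumption \ref{ass}. There exist $\delta_0>0$ and $C$ such that, for every kernel $\bar\phi$ with $\|\phi-\bar\phi\|\le\delta_0$,
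$$\sup_{t\ge1}\E|Y_t-\bar Y_t|_1\le C\|\phi-\bar\phi\|.$$
\end{Theorem}
\begin{proof}
See Appendix \ref{app:stab}.
\end{proof}

No tail condition is imposed on $\bar\phi$. The linear dependence is optimal, because rescaling the kernel of a linear model changes its mean at first order.

\subsection{Approximation by exponential polynomials}
Fix $\tau>0$ and $q\ge1$, and let $(G_t^{(m)})_{m\le q}$ be matrices that are periodic in $t$. As observed in \cite{KCV}, the kernel
\begin{equation}\label{eq:exppoly}
\bar\phi^{(t)}_k=\sum_{m=1}^qG_t^{(m)}e^{-(2m+1)k/\tau}
\end{equation}
makes $(\bar Y,\xi^{(1)},\dots,\xi^{(q)})$ a Markov chain with periodic transitions. For Type I it is given by
\begin{equation}\label{eq:chainI}
\bar Y_t=N_t\Big(\psi\Big(\mu_t+\sum_{m=1}^qG_t^{(m)}\xi^{(m)}_t\Big)\Big),\qquad \xi^{(m)}_t=e^{-\frac{2m+1}\tau}\big(\xi^{(m)}_{t-1}+\bar Y_{t-1}\big),
\end{equation}
and for Type II by
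\begin{equation}\label{eq:chainII}
\bar Y_t=N_t\Big(\psi\Big(\mu_t+\sum_{m=1}^q\xi^{(m)}_t\Big)\Big),\qquad \xi^{(m)}_t=e^{-\frac{2m+1}\tau}\big(\xi^{(m)}_{t-1}+G^{(m)}_{t-1}\bar Y_{t-1}\big).
\end{equation}
Both chains start from $\bar Y_0=\xi_0^{(m)}=0$. We can now state our main result.

\begin{Theorem}\label{thm:markov}
Let $Y$ be an autoregression of Type I (resp.\ Type II) satisfying Assumption \ref{ass}, and let $\tau>0$. There is a constant $C$ such that, for all large $q$, one can choose the matrices $G^{(m)}_t$ so that the chain \eqref{eq:chainI} (resp.\ \eqref{eq:chainII}) satisfies
$$\sup_{t\ge1}\E|Y_t-\bar Y_t|_1\le C\Big(T(\lfloor q/2\rfloor)+e^{-q^2/(4\tau)}\Big).$$
\end{Theorem}
\begin{proof}
See Appendix \ref{app:markov}, where the coefficients are obtained by interpolation.
\end{proof}

For $a_k=O(k^{-1-\beta})$, the error is $O(q^{-\beta})$. The next result shows that no other choice of coefficients does better in general.

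\begin{Proposition}\label{prop:lower}
Let $p=d=1$, $\psi(x)=x_+$, $\mu=1$ and $\phi_k=ck^{-1-\beta}$, with $c>0$, $\beta>1$ and $\|\phi\|<1$. For each $\tau>0$ there is $c'>0$ such that, for all large $q$, every chain \eqref{eq:chainI} satisfies $\sup_t\E|Y_t-\bar Y_t|\ge c'q^{-\beta}$.
\end{Proposition}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

Theorem \ref{thm:lip} also gives a result for typical kernels without any tail condition.

\begin{Corollary}\label{cor:generic}
Fix $\psi$, $\mu$ and $\tau$. In the open set of kernels with $\rho(\ell K(\phi_+))<1$, there is a dense $G_\delta$ subset on which $\sup_t\E|Y_t-\bar Y_t|_1$ can be made arbitrarily small with a chain \eqref{eq:chainI}.
\end{Corollary}
\begin{proof}
See Appendix \ref{app:markov}.
\end{proof}

\section{Failure of the approximation at the critical tail}\label{sec:counter}

We now show that $o(1/n)$ cannot be replaced by $O(1/n)$ in Assumption \ref{ass}(b). Take $d=1$, $p=3$ and $\psi(x)=x_+$. We group the times into \emph{steps} by writing
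$$(X_n,U_n,V_n)=(Y_{3n+1},Y_{3n+2},Y_{3n+3}),$$
and we denote the corresponding Poisson processes by $N^X_n,N^U_n,N^V_n$. Given a large number $\gamma$, set $\mu=\gamma^4$ and $\nu=\gamma^6$, and consider
\begin{equation}\label{eq:example}
\begin{cases}
X_n=N^X_n\Big(\big(\mu+\sum_{j\ge0}8^{-j}(U_{n-8^j}-V_{n-8^j})\big)_+\Big),\\[2pt]
U_n=N^U_n\big((\nu-\gamma X_n)_+\big),\\[2pt]
V_n=N^V_n\big((\nu-\gamma X_n)_+\big).
\end{cases}
\end{equation}
This is an instance of \eqref{eq:model} with $T(n)=O(1/n)$. The only excitation goes from $U$ to $X$, so that $K(\phi_+)^2=0$. The means of the counts are bounded, since the intensities of $U$ and $V$ never exceed $\nu$.

\begin{Theorem}\label{thm:counter}
For $\gamma$ large enough, the autoregression \eqref{eq:example} has the following properties.
\begin{enumerate}
\item Let $\bar Y$ be any autoregression with empty history, the same $\psi$ and $N$, an arbitrary periodic baseline, and a kernel such that $\sum_kka_k(\bar\phi)<\infty$. Then
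$$\limsup_{t\to\infty}\E|Y_t-\bar Y_t|\ge0.49 .$$
In particular, this holds for the chains \eqref{eq:chainI} and \eqref{eq:chainII}, whatever $q$, $\tau$ and the coefficients.
\item Equation \eqref{eq:model} has no solution of the form \eqref{eq:causal}.
\end{enumerate}
\end{Theorem}
\begin{proof}
See Appendix \ref{app:counter}.
\end{proof}

The mechanism is as follows. A change in $X_n$ shifts the intensities of $U_n$ and $V_n$ by the same large amount. The shift cancels on average in $U_n-V_n$, but leaves a fluctuation of order at least $\sqrt\gamma$. Two trajectories that differ thus tend to keep differing. When they happen to merge, the lags $8^j$ give the old disagreement a good chance of reappearing at each scale.

\section{Conclusion}
Contraction over a period is always sufficient for the Markov approximation. Subcriticality of the positive part is sufficient when $T(n)=o(1/n)$, and not when $T(n)=O(1/n)$. Two questions lie outside our results.
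\begin{enumerate}
\item As in \cite{KCV}, we compare processes driven by the same noise. Theorem \ref{thm:counter} does not exclude an approximation in distribution. The theory of $g$-measures \cite{JO} suggests that heavier tails could be allowed in that weaker sense when $\psi$ is bounded away from zero.
\item The kernel of \eqref{eq:example} is sparse. Our threshold is sharp in terms of $T(n)$, but it may be different within smaller classes, such as monotone kernels.
\end{enumerate}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorems \ref{thm:stab} and \ref{thm:lip}}\label{app:stab}
Let $\Delta=|\phi-\bar\phi|$ and $\delta=\|\Delta\|$. For Theorem \ref{thm:stab} we take $\bar\phi=\phi$. Set
$$B=L(|\phi|+\Delta)\ \text{ in case (a)},\qquad B=\frac{\ell(\phi_++\Delta)}{1-\kappa}\ \text{ in case (b)}.$$
The entries of $K(\Delta)$ are at most $\delta$. We can therefore fix $\kappa,\delta_0\in(0,1)$ and $f,g,\varrho$ so that \eqref{eq:fg} holds for $B$ whenever $\delta\le\delta_0$. The constants below are then independent of $\bar\phi$.

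Let $Y'$ be either $Y^{[s]}$ with $s<0$, or a solution with bounded means. We will prove Theorem \ref{thm:lip} together with the estimate
\begin{equation}\label{eq:forget}
\E|Y_t-Y'_t|_1\le\omega(t),\qquad t\ge1,
\end{equation}
where $\omega(t)\to0$ and $\omega$ does not depend on $Y'$.

\medskip\noindent\emph{Case (a).} Since $\psi(x)\le\psi(0)+L|x|$, Lemma \ref{lmm:linear} bounds the means of $Y$, $\bar Y$ and $Y'$ by a common constant. By \eqref{eq:iso}, the vectors $x_t=\E|Y_t-\bar Y_t|$ satisfy
$$x_t\preceq\sum_kB^{(t)}_kx_{t-k}+C\delta\one,$$
and Lemma \ref{lmm:linear} gives Theorem \ref{thm:lip}. Similarly, $x_t=\E|Y_t-Y'_t|$ satisfies
$$x_t\preceq\sum_{k=1}^{t-1}B_k^{(t)}x_{t-k}+CT(t-1)\one,\qquad t\ge1.$$
It is thus dominated by the sequence that satisfies this relation with equality, which tends to zero by Lemma \ref{lmm:linear}. This proves \eqref{eq:forget}.

\medskip\noindent\emph{Case (b).} Let $(Z,\Lambda)$ be the linear process of Lemma \ref{lmm:dom}, with kernel $B$ and baseline
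$$b=\big(1+c_0+\ell\max_{v,i}|\mu_v^{(i)}|\big)/(1-\kappa).$$
The intensity of $Y$ is at most $(1-\kappa)(b\one+\sum_kB^{(t)}_kY_{t-k})$, and likewise for $\bar Y$ and $Y'$. By Lemma \ref{lmm:dom}, these three processes are below $Z$, so their intensities are below $(1-\kappa)\Lambda$. Write $z_t=|Z_t|_1$.

We apply Lemma \ref{lmm:compare} to $(Y,\bar Y)$ with $h_t=L\sum_ka_k(\Delta)z_{t-k}$. Minkowski's inequality gives $\|h_t\|_{L^{10}}\le C\delta$, and Theorem \ref{thm:lip} follows. We then apply it to $(Y,Y')$ with $h_t=L\sum_{k\ge t}a_kz_{t-k}$, for which $\|h_t\|_{L^{10}}\le CT(t-1)$. Splitting the sum at $s=t/2$ gives \eqref{eq:forget} with $\omega(t)=C(T(\lfloor t/2\rfloor)+t^{-1/5})$.

\medskip\noindent\emph{Existence and uniqueness.} By periodicity, \eqref{eq:forget} yields $\E|Y^{[s]}_t-Y_t^{[s']}|_1\le\omega(t-s)$ for $s'<s<t$ with $s,s'\in p\Z$. Hence $Y_t^{[s]}$ converges in $L^1$ as $s\to-\infty$ in $p\Z$. The limit $\tilde Y_t$ has bounded means and is of the form \eqref{eq:causal}. The intensities converge in $L^1$ by dominated convergence in the sum over $k$, so $\tilde Y$ is a solution by \eqref{eq:iso}. Any solution $Y'$ with bounded means satisfies $\E|Y_t^{[s]}-Y'_t|_1\le\omega(t-s)$, and therefore equals $\tilde Y$. The last assertion of Theorem \ref{thm:stab} is \eqref{eq:forget} with $Y'=\tilde Y$. \qed

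\subsection{Proof of Theorem \ref{thm:markov} and Corollary \ref{cor:generic}}\label{app:markov}
With the sequences $e_j$ of Lemma \ref{lmm:interp}, set
$$\bar\phi_k^{(t)}=\sum_{j\le q/2}\phi_j^{(t)}e_j(k).$$
This kernel is of the form \eqref{eq:exppoly}. It agrees with $\phi$ for $k\le q/2$ and vanishes for $q/2<k\le q$. For $j\le q/2$, the lemma gives $\sum_{k>q}|e_j(k)|\le C_\tau e^{-q^2/(4\tau)}$. Consequently
\begin{equation}\label{eq:kernelerror}
\|\phi-\bar\phi\|\le T(\lfloor q/2\rfloor)+C_\tau\|\phi\|e^{-q^2/(4\tau)},
\end{equation}
and Theorem \ref{thm:lip} applies for large $q$. For Type II, we make the same construction before the substitution $\phi^{(t)}_k\mapsto\phi_k^{(t-k)}$, which preserves the norm. This proves Theorem \ref{thm:markov}.

By \eqref{eq:kernelerror}, the kernels \eqref{eq:exppoly} are dense. Those in the open set of the corollary satisfy (b). Given $\varepsilon>0$, Theorem \ref{thm:lip} provides around each of them an open ball of kernels whose autoregressions are within $\varepsilon$ of the corresponding chain. The union of these balls is open and dense in that set. Baire's theorem, applied to $\varepsilon=1,1/2,1/3,\dots$, gives the corollary. \qed

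\subsection{Proof of Proposition \ref{prop:lower}}\label{app:lower}
Let $\varepsilon=\sup_t\E|Y_t-\bar Y_t|=\sup_t\E|\lambda_t-\bar\lambda_t|$. We may assume that $\varepsilon\le q^{-\beta}$, so that $\sup_t\E\bar Y_t\le C$.

We first bound the tail of $\bar\phi$. Since $\lambda_t\ge1$, we have $\PP(\bar\lambda_t=0)\le\varepsilon$. Also, $\PP(\bar Y_1\ge1)=1-e^{-1}$. By Markov's inequality, the following therefore hold simultaneously with positive probability:
$$\bar Y_1\ge1,\qquad 0<\bar\lambda_{k+1}\le C,\qquad \sum_{i<k}|\bar\phi_i|\bar Y_{k+1-i}\le C\sum_{i<k}|\bar\phi_i|.$$
On this event $\bar\lambda_{k+1}=1+\sum_{i\le k}\bar\phi_i\bar Y_{k+1-i}$. It follows that $|\bar\phi_k|\le C(1+\sum_{i<k}|\bar\phi_i|)$, and so $|\bar\phi_k|\le C^k$. As $\bar\phi=\sum_{j\le q}\bar\phi_je_j$, Lemma \ref{lmm:interp} provides an integer $R$, independent of $q$, such that
$$\sum_{k>n}|\bar\phi_k|\le e^{-q},\qquad\text{where }n=Rq.$$

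Let $Y'=Y^{[-n]}$ and $\bar Y'=\bar Y^{[-n]}$. By monotonicity, $Y\le Y'\le\tilde Y$. The sequence $x_t=\E(\tilde Y_t-Y_t)$ satisfies $x_t=\sum_{k<t}\phi_kx_{t-k}+T(t-1)\E\tilde Y_0$, so it is summable because $\beta>1$. Hence $\bar Y$ and $\bar Y'$ agree on $[n,2n)$ outside an event of probability at most $2n\varepsilon+\sum_{t\ge n}x_t$, which tends to zero as $q\to\infty$. When they agree, $|\bar\lambda_{2n}-\bar\lambda'_{2n}|$ is bounded by a variable of mean at most $Ce^{-q}$. On the other hand, with probability tending to one,
$$\lambda'_{2n}-\lambda_{2n}\ge\phi_{3n}\sum_{-n<u\le0}N_u(1)\ge n\phi_{3n}/2 .$$
For large $q$, we thus have $|\lambda_{2n}-\bar\lambda_{2n}|+|\lambda'_{2n}-\bar\lambda'_{2n}|\ge n\phi_{3n}/4$ with probability at least $1/2$. Therefore $2\varepsilon\ge n\phi_{3n}/8$, which is a constant multiple of $q^{-\beta}$. \qed

\subsection{Proof of Theorem \ref{thm:counter}}\label{app:counter}
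Consider two trajectories $(X,U,V)$ and $(X',U',V')$ that satisfy \eqref{eq:example} for $n\ge0$. Their common past is either empty or that of a solution. They use the same noise, except that $N_0^X$ is replaced by an independent copy in the second one. We will show that, for large $\gamma$,
\begin{equation}\label{eq:damage}
\PP(X_n\ne X'_n)\ge0.99\qquad\text{for all }n\ge0.
\end{equation}
In Steps 1 to 3, $\F_n$ is generated by all the noise up to step $n$, and $\G_n$ by all of it except $N^U_n$ and $N^V_n$. We set $b=\gamma^{1/4}$ and $\epsilon=3\gamma^{-1/4}$, and we take $\gamma$ large throughout. The constant $C$ does not depend on $\gamma$.

\medskip\noindent\emph{Step 1: clean, active and weak steps.}
The variables $M_n=\sup_{x\le\nu}|N^U_n(x)-N^V_n(x)|$ are \textit{iid}, and $M_n$ bounds both $|U_n-V_n|$ and $|U'_n-V'_n|$. Doob's inequality gives $\PP(M_0>x)\le14\nu^2x^{-4}$, so that
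\begin{equation}\label{eq:M}
\sum_{k\ge m}\PP\big(M_0>\tfrac\mu8k^{3/4}\big)\le\epsilon m^{-2},\qquad m\ge1.
\end{equation}

We call step $n$ \emph{clean} if $M_{n-k}\le\frac\mu8k^{3/4}$ for all $k\ge1$. Since $\sum_{j\ge0}8^{-j/4}<4$, the intensities of $X_n$ and $X'_n$ then lie in $[\mu/2,3\mu/2]$. By \eqref{eq:M}, if $s+1$ is clean then
\begin{equation}\label{eq:clean}
\PP(t\text{ is not clean}\mid\F_s)\le\epsilon\qquad\text{for all }t>s.
\end{equation}

We call $n$ \emph{active} if it is clean, $X_n\ne X'_n$ and $\max(X_n,X'_n)\le\gamma^5$. This event belongs to $\G_n$. Let $D_n=(U_n-V_n)-(U'_n-V'_n)$. Given $\G_n$, if $n$ is active, then $D_n$ is the difference of two independent Poisson variables of mean $\gamma|X_n-X'_n|\ge\gamma$. Its atoms therefore have mass at most $\gamma^{-1/2}$.

For $j\ge0$, put
$$h_{n,j}=\sum_{i\ge j}8^{-i}D_{n+8^j-8^i},$$
and call $n$ \emph{$j$-weak} if it is active and $|h_{n,j}|<8^{-j}b$. As $h_{n,j}-8^{-j}D_n$ is $\F_{n-1}$-measurable,
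\begin{equation}\label{eq:weak}
\PP(n\text{ is $j$-weak}\mid\G_n)\le(2b+1)\gamma^{-1/2}\le\epsilon .
\end{equation}

\medskip\noindent\emph{Step 2: old disagreements create active steps.}
Fix $0\le s<s'$. For $t>s$, let
$$H_t=\sum_{i:\ t-8^i\le s}8^{-i}D_{t-8^i},$$
which is $\F_s$-measurable. We claim that, if $s+1$ is clean,
\begin{equation}\label{eq:reseed}
\PP\big(\text{no step of }(s,s']\text{ is active}\mid\F_s\big)\le\exp\Big(-\sum_{t=s+1}^{s'}|H_t|\Big)+2\epsilon .
\end{equation}

Let $l_t$ be the smaller of the intensities of $X_t$ and $X'_t$. Let $r$ be the first $t>s$ such that $N^X_t$ has a point in $(l_t,l_t+|H_t|]$. Given $\F_s$ and all the processes $N^U,N^V$, these trials are independent, with success probabilities $1-e^{-|H_t|}$. Hence $\PP(r>s'\mid\F_s)$ is the exponential in \eqref{eq:reseed}, and $r$ is independent of $(M_n)$ given $\F_s$. By \eqref{eq:clean}, the probability that $r\le s'$ and $r$ is not clean is at most $\epsilon$.

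By induction on $t\in(s,r)$, the two intensities differ by at most $|H_t|$, so that $X_t=X'_t$ and $D_t=0$. If $r$ is clean, the intensities at step $r$ differ by exactly $|H_r|$, and so $X_r\ne X'_r$. A Poisson variable of mean $x$ conditioned to be positive has mean at most $1+x$. The conditional mean of $\max(X_r,X'_r)$ is therefore at most $1+3\mu/2$. By Markov's inequality, this maximum exceeds $\gamma^5$ with probability at most $\epsilon$. This proves \eqref{eq:reseed}.

\medskip\noindent\emph{Step 3: activity persists.}
We prove by induction on $t\ge0$ that, for every $n\ge0$,
\begin{equation}\label{eq:induction}
\PP(n+t\text{ is not active}\mid\G_n)\le10^{-3}\quad\text{on }\{n\text{ is active}\}.
\end{equation}
The case $t=0$ is trivial. Let $t\ge1$ and assume \eqref{eq:induction} for all smaller values. We relabel the steps so that $n=0$, and write $\PP_0$ for the conditional probability.

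Suppose that $t$ is not active. Let $\sigma$ be the last maximiser on $\{0,\dots,t\}$ of
$$u\longmapsto\#\{\text{active steps in }(0,u]\}-u/2 .$$
Then $\sigma<t$, and the following event $E_0=E_0(\sigma)$ occurs:
\begin{quote}
$\sigma$ is active, $\sigma+1$ is not, and at least half of the steps of $(\sigma-m,\sigma]$ are active for every $m\le\sigma$.
\end{quote}
Moreover, fewer than half of the steps of $(\sigma,\sigma+m]$ are active for $1\le m\le t-\sigma$.

Now fix a deterministic $\sigma$. Let $E_j(\sigma)$ be the event that $E_0(\sigma)$ occurs and that fewer than half of the steps of $(\sigma,\sigma+4\cdot8^i]$ are active, for each $1\le i\le j$. Let $J=J(\sigma)$ be the largest $j\ge1$ with $4\cdot8^j\le\min(\sigma,t-\sigma)$, or $0$ if there is none. We have shown that
\begin{equation}\label{eq:union}
\PP_0(t\text{ is not active})\le\sum_{\sigma=0}^{t-1}\PP_0\big(E_{J(\sigma)}(\sigma)\big).
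\end{equation}

If $\sigma$ is active, then $\sigma+1$ is clean and $\sigma$ is not $0$-weak, except with probability $2\epsilon$. We apply \eqref{eq:reseed} with $s=\sigma$ and $s'=\sigma+1$, for which $H_{\sigma+1}=h_{\sigma,0}$. This gives $\PP_0(E_0)\le4\epsilon+e^{-b}\le5\epsilon$.

Next, let $j<J$, $m=8^j$ and $s=\sigma+5m$. We discard two events.
\begin{itemize}
\item $R_j$: at least $m/2$ steps of $(\sigma-2m,\sigma]$ are $(j+1)$-weak. By \eqref{eq:weak}, successive conditioning and a union bound over subsets, $\PP_0(R_j)\le4^m\epsilon^{m/2}\le4\sqrt\epsilon\,m^{-2}$.
\item $Q_j$: $M_u>\frac\mu8(s+1-u)^{3/4}$ for some $u\in[\sigma,\sigma+4m]$. By \eqref{eq:M}, $\PP_0(Q_j)\le\epsilon m^{-2}$.
\end{itemize}
The event $E_j\setminus(R_j\cup Q_j)$ belongs to $\F_{\sigma+4m}$. We condition on this $\sigma$-field and work on this event. As $\sigma$ is clean and $Q_j$ does not occur, $s+1$ is clean with probability at least $1-\epsilon$.

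For $u\in(\sigma+6m,\sigma+8m]$, we have $u-8^i\le s$ exactly when $i\ge j+1$. Thus $H_u=h_{u-8m,j+1}$, and $u-8m$ ranges over $(\sigma-2m,\sigma]$. At least $m$ steps of this interval are active and fewer than $m/2$ are $(j+1)$-weak. Hence
$$\sum_{u=s+1}^{\sigma+8m}|H_u|\ge\frac m2\cdot\frac b{8m}=\frac b{16}.$$
By \eqref{eq:reseed}, there is an active step in $(s,\sigma+8m]$, except with probability $e^{-b/16}+2\epsilon$. The first such step $u^*$ is a stopping time for $(\G_n)$.

Since $32m\le t-\sigma$, the induction hypothesis applies from $u^*$ up to $\sigma+32m$. It bounds the conditional expected number of inactive steps in $(u^*,\sigma+32m]$ by $32m/1000$. This number is therefore at most $8m$, except with probability $0.004$. In that case, at most $16m$ steps of $(\sigma,\sigma+32m]$ are inactive, and $E_{j+1}$ does not occur. Altogether,
$$\PP_0(E_{j+1})\le\big(3\epsilon+e^{-b/16}+0.004\big)\PP_0(E_j)+5\sqrt\epsilon\,64^{-j}\le\frac{\PP_0(E_j)}{128}+5\sqrt\epsilon\,64^{-j}.$$
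It follows that $\PP_0(E_j)\le640\sqrt\epsilon\,64^{-j}$ for all $j\le J$. As $32\cdot8^J\ge1+\min(\sigma,t-\sigma)$, Inequality \eqref{eq:union} yields
$$\PP_0(t\text{ is not active})\le C\sqrt\epsilon\sum_{\sigma=0}^{t-1}\big(1+\min(\sigma,t-\sigma)\big)^{-2}\le C\sqrt\epsilon .$$
The constant is absolute, so this is at most $10^{-3}$ for large $\gamma$, uniformly in $t$. The induction is complete.

We return to the original labels. Step $0$ is clean with probability at least $1-\epsilon$. In that case, $X_0$ and $X'_0$ are conditionally independent Poisson variables with mean in $[\mu/2,3\mu/2]$. Step $0$ is thus active with probability at least $1-3\epsilon\ge0.999$, and \eqref{eq:damage} follows from \eqref{eq:induction}.

\medskip\noindent\emph{Step 4: proof of the first assertion.}
We use the original time index again, with the filtration of both noises. We may assume that $\limsup_t\E|Y_t-\bar Y_t|<\infty$, so that $\sup_t\E\bar Y_t<\infty$. Let $Y'$ and $\bar Y'$ be built from the noise in which $N_1=N_0^X$ has been resampled.

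We show that $\bar Y$ and $\bar Y'$ eventually agree, by an argument going back to \cite{BM}. The variables
$$W_t=\sum_{u\le t}T_{\bar\phi}(t-u)|\bar Y_u-\bar Y'_u|$$
have bounded means, because $\sum_{n\ge0}T_{\bar\phi}(n)=\sum_kka_k(\bar\phi)$. As long as the two processes agree after time $t$, their intensities at time $v>t$ differ by at most $\sum_{u\le t}a_{v-u}(\bar\phi)|\bar Y_u-\bar Y'_u|$. These bounds are $\F_t$-measurable and sum to $W_t$. The event $A$ that the processes eventually agree thus satisfies $\PP(A\mid\F_t)\ge e^{-W_t}$. By Fatou's lemma, $\liminf_tW_t<\infty$ almost surely, and L\'evy's zero-one law gives $\PP(A)=1$.

The pairs $(Y,\bar Y)$ and $(Y',\bar Y')$ have the same law. For $t=3n+1$, Inequality \eqref{eq:damage} then gives
$$0.99\le\PP(Y_t\ne Y'_t)\le2\,\E|Y_t-\bar Y_t|+\PP(\bar Y_t\ne\bar Y'_t),$$
and the last term tends to zero.

\medskip\noindent\emph{Step 5: proof of the second assertion.}
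Suppose that $\tilde Y$ is a solution of the form \eqref{eq:causal}, and let $\tilde Y'$ be obtained by applying the same functions to the resampled noise. These two trajectories satisfy \eqref{eq:damage}. However, $F_1$ coincides, outside an event of arbitrarily small probability, with a function of finitely many of its arguments. By periodicity, $\PP(\tilde Y_{3n+1}\ne\tilde Y'_{3n+1})\to0$, which is a contradiction. \qed

\section{Auxiliary lemmas}\label{app:lemmas}

If a nonnegative matrix $K$ has $\rho(K)<\varrho<1$, then $g=\sum_{n\ge0}\varrho^{-n}K^n\one$ is positive and $Kg\preceq\varrho g$. The same holds for the transpose. We therefore consider nonnegative kernels $B$ for which there are $\varrho\in(0,1)$ and positive vectors $f=(f_1,\dots,f_p)$ and $g=(g_1,\dots,g_p)$ such that
\begin{equation}\label{eq:fg}
K(B)g\preceq\varrho g,\qquad f^\top K(B)\preceq\varrho f^\top .
\end{equation}
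With $f$ and $g$ extended periodically, this reads $\sum_kB_k^{(t)}g_{t-k}\preceq\varrho g_t$ and $\sum_kf_{t+k}^\top B_k^{(t+k)}\preceq\varrho f_t^\top$.

\begin{Lemma}\label{lmm:linear}
Assume \eqref{eq:fg}. Let $(x_t)_{t\in\Z}$ be nonnegative vectors, bounded on every left half-line, such that $x_t\preceq\sum_kB^{(t)}_kx_{t-k}+\eta_t\one$ for a bounded sequence $\eta_t\ge0$. Then $\sup_t|x_t|_1\le C\sup_t\eta_t$, where $C$ depends only on $g$ and $\varrho$. If $\eta_t\to0$ as $t\to\infty$, then $x_t\to0$.
\end{Lemma}
\begin{proof}
Let $y_t=\max_ix_t^{(i)}/g_t^{(i)}$. Then $\sup_{u\le t}y_u\le\varrho\sup_{u\le t}y_u+C\sup_u\eta_u$, which gives the first claim. If $\eta_t\to0$, dominated convergence gives $\limsup y_t\le\varrho\limsup y_t$.
\end{proof}

\begin{Lemma}\label{lmm:dom}
Assume \eqref{eq:fg} and let $b\ge1$. There is an adapted process $(Z_t)_{t\in\Z}$ such that
$$Z_t=N_t(\Lambda_t),\qquad\Lambda_t=b\one+\sum_kB_k^{(t)}Z_{t-k},$$
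and such that $z_t=|Z_t|_1$ satisfies
\begin{equation}\label{eq:expmom}
\E\exp\Big(\theta\sum_{t\in S}z_t\Big)\le e^{C_0|S|}\qquad\text{for every finite }S\subset\Z .
\end{equation}
The constants $\theta,C_0>0$ depend only on $b,f,g,\varrho$.

Moreover, let $Y_t=N_t(\lambda_t)$, $t\in\Z$, have means bounded on left half-lines, where $\lambda_t$ is $\F_{t-1}$-measurable and $\lambda_t\preceq b\one+\sum_kB_k^{(t)}Y_{t-k}$. Then $Y\preceq Z$ almost surely.
\end{Lemma}
\begin{proof}
We first start $Z$ from an empty history at a time $s<\min S$. Set $\vartheta_t=0$ for $t>\max S$, and define backwards, for $t>s$,
$$\vartheta_t^\top=\theta1_{\{t\in S\}}\one^\top+\sum_{k\ge1}\big(e^{\vartheta_{t+k}}-\one\big)^\top B_k^{(t+k)}.$$
By successive conditioning, the left side of \eqref{eq:expmom} equals $\exp(b\sum_{t>s}|e^{\vartheta_t}-\one|_1)$.

Choose $\eta>0$ such that $e^x-1\le x/\sqrt\varrho$ on $[0,\eta\max f]$, and let $\theta=(1-\sqrt\varrho)\eta\min f$. Backward induction gives $\vartheta_t\preceq\eta f_t$. Multiplying the recursion by $g_t$ and summing over $t$, we then obtain
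$$\sum_t\vartheta_t^\top g_t\le C|S|+\sqrt\varrho\sum_t\vartheta_t^\top g_t .$$
This proves \eqref{eq:expmom}, uniformly in $s$. The process increases as $s\to-\infty$, and its limit has the required properties by monotone convergence.

For the last claim, $x_t=\E(Y_t-Z_t)_+=\E(\lambda_t-\Lambda_t)_+$ satisfies Lemma \ref{lmm:linear} with $\eta_t=0$.
\end{proof}

\begin{Lemma}\label{lmm:perco}
Let $(z_t)$ be nonnegative random variables satisfying \eqref{eq:expmom}, and let $c_k\ge0$ be summable with $n\sum_{k>n}c_k\to0$. Given $z$, declare the edges $(u,v)$, $u<v$, open independently with probabilities $1-\exp(-c_{v-u}z_uz_v)$. Write $s\to t$ if $s=t$ or if an increasing open path joins $s$ to $t$. Then, for all $t$ and all $n\ge1$,
$$\sum_{s:\ n\le t-s<2n}\PP(s\to t)\le Cn^{-1/2},$$
where $C$ depends only on $\theta$, $C_0$ and $(c_k)$.
\end{Lemma}
\begin{proof}
The hypotheses are invariant under translation and reflection of time. It is thus enough to bound $\E|\mathcal C\cap[n,2n)|$ for large $n$, where $\mathcal C=\{u:0\to u\}$. Since paths are increasing, we may replace $z_u$ by $0$ outside $[0,2n]$. Let $m=\lceil n^{1/20}\rceil$.

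\emph{The environment.} Let $z_{(1)}\ge\dots\ge z_{(m)}$ be the values of $z$ on an interval of $m$ integers, and define $x_j$ by $\theta x_j=\log(em/j)+C_0+\sqrt m/j$. By \eqref{eq:expmom},
$$\PP(z_{(j)}>x_j)\le\binom mje^{C_0j-\theta jx_j}\le e^{-\sqrt m}.$$
Moreover, $\sum_{j\le m}x_j^2\le C_1m$ for a constant $C_1$. Hence, outside an event of probability at most $(2n+m)me^{-\sqrt m}$,
\begin{equation}\label{eq:good}
\sum_{u\in I}z_u^2\le C_1m\quad\text{for every interval $I$ of $m$ integers}.
\end{equation}
We now condition on an environment satisfying \eqref{eq:good}.

\emph{Gates.} The probability that no edge $(u,v)$ with $u\le s<v$ is open equals $e^{-w_s}$, where
$$w_s=\sum_{k\le2n}c_k\sum_{i=0}^{k-1}z_{s-i}z_{s-i+k}.$$
By \eqref{eq:good} and the Cauchy--Schwarz inequality, the average of $w_s$ over any $m$ consecutive integers is at most
$$C_1\sum_{k\le2n}kc_k\le C_1\sum_{j=0}^{2n-1}\sum_{k>j}c_k=o(\log n).$$
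For large $n$, any $m$ consecutive integers therefore contain a \emph{gate}, that is, an integer $s$ with $w_s\le\log m$.

\emph{The size of the cluster.} Let $v_1=0$. Given $v_i$, let $s_i$ be the first gate in $[v_i,\infty)$, and let $v_{i+1}$ be the first point of $\mathcal C$ after $s_i$, if there is one. The event $\{s_i=s\}$ depends only on the edges whose right endpoint is at most $s$. Given this event, the procedure thus stops with probability at least $e^{-w_s}\ge1/m$. Since $\mathcal C\subset\bigcup_i[v_i,s_i]$ and each of these intervals has at most $m$ points,
$$\PP(|\mathcal C|>m^3\mid z)\le(1-1/m)^{m^2}\le e^{-m}.$$

\emph{Long edges.} If $|\mathcal C|\le m^3$ and $\mathcal C$ meets $[n,2n)$, then an open edge of length greater than $n/m^3$ leaves one of the $m^3$ smallest points of $\mathcal C$. The event that the $i$-th smallest point is $u$ is independent of the edges leaving $u$. By \eqref{eq:good}, such a long edge therefore exists with probability at most
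$$m^3\cdot C_1m\sum_{k>n/m^3}c_k\le Cm^7/n .$$

Collecting the three cases, we obtain
$$\E|\mathcal C\cap[n,2n)|\le n(2n+m)me^{-\sqrt m}+ne^{-m}+Cm^{10}/n\le Cn^{-1/2}.\qedhere$$
\end{proof}

\begin{Lemma}\label{lmm:compare}
Let $nT(n)\to0$, let $\kappa\in(0,1)$, and let $(Z,\Lambda)$ be as in Lemma \ref{lmm:dom}. For $t\ge1$, let $Y_t=N_t(\lambda_t)$ and $Y'_t=N_t(\lambda'_t)$, where the intensities are determined by $\F_0$ and the earlier values of $Y$ and $Y'$. Assume that $\lambda_t,\lambda'_t\preceq(1-\kappa)\Lambda_t$ and that
$$|\lambda_t-\lambda'_t|\preceq\Big(L\sum_{k=1}^{t-1}a_k|Y_{t-k}-Y'_{t-k}|_1+h_t\Big)\one,$$
where $h_t\ge0$ is a function of $Z$. Then there are numbers $\pi_{s,t}\ge0$ such that
$$\E|Y_t-Y'_t|_1\le C\sum_{s=1}^t\pi_{s,t}\|h_s\|_{L^{10}},\qquad\sum_{s\le t-n}\pi_{s,t}\le C(1+n)^{-1/5}\quad(n\ge0).$$
The constant $C$ depends only on $\theta$, $C_0$, $\kappa$, $L$ and $(a_k)$.
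\end{Lemma}
\begin{proof}
Let $\mathcal H=\F_0\vee\sigma(Z_t,\,t\in\Z)$. For $t\ge1$, the later values of $Z$ depend on the points of $N_t^{(i)}$ in $[0,\Lambda_t^{(i)}]$ only through their number. Given $\mathcal H$, these points are therefore independent and uniformly distributed on their intervals, jointly over $t\ge1$ and $i$.

Let $I_t$ be the indicator of $\{Y_t\ne Y'_t\}$, so that $|Y_t-Y'_t|_1\le z_tI_t$, and set
$$r_t=L\sum_{u=1}^{t-1}a_{t-u}z_uI_u+h_t .$$
Condition on $\mathcal H$ and on the points at times before $t$. Since $\Lambda_t\succeq\one$, each of the $z_t$ points at time $t$ falls between the two intensities with probability at most $\min(1-\kappa,r_t)$. As $1-\min(1-\kappa,r)\ge e^{-r/\kappa}$, the conditional probability that $I_t=1$ is at most
\begin{equation}\label{eq:hazard}
1-\exp(-z_tr_t/\kappa).
\end{equation}

Given $\mathcal H$, consider the percolation of Lemma \ref{lmm:perco} with $c_k=La_k/\kappa$. Independently, declare each $s\ge1$ a seed with probability $1-\exp(-z_sh_s/\kappa)$. Let $\hat I_t$ be the indicator that $s\to t$ for some seed $s$. Its transition probabilities are exactly \eqref{eq:hazard} with $\hat I$ in place of $I$, and this expression is increasing in the earlier indicators. Coupling one time after another, we find that $\hat I$ stochastically dominates $I$ given $\mathcal H$. By a union bound and H\"older's inequality,
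$$\E[z_tI_t]\le\frac1\kappa\sum_{s=1}^t\E\big[z_tz_sh_s1_{\{s\to t\}}\big]\le C\sum_{s=1}^t\PP(s\to t)^{4/5}\|h_s\|_{L^{10}}.$$
Here we used that $z_s$ and $z_t$ are bounded in $L^{20}$, by \eqref{eq:expmom}.

Set $\pi_{s,t}=\PP(s\to t)^{4/5}$. By H\"older's inequality and Lemma \ref{lmm:perco},
$$\sum_{s:\ n\le t-s<2n}\pi_{s,t}\le n^{1/5}\big(Cn^{-1/2}\big)^{4/5}\le Cn^{-1/5}.$$
Summing over dyadic blocks completes the proof.
\end{proof}

\begin{Lemma}\label{lmm:interp}
Let $w=e^{-2/\tau}$. For $1\le j\le q$, define
$$e_j(k)=w^{3(k-j)/2}\prod_{1\le i\le q,\ i\ne j}\frac{w^k-w^i}{w^j-w^i}.$$
These sequences form a basis of the span of $(e^{-(2m+1)k/\tau})_{k\ge1}$, $1\le m\le q$. They satisfy $e_j(k)=1_{\{j=k\}}$ for $k\le q$, and
$$|e_j(k)|\le C_\tau\,w^{3(k-j)/2+(q-j)^2/2}\qquad\text{for }k>q .$$
\end{Lemma}
\begin{proof}
The span consists of the sequences $w^{3k/2}P(w^k)$ with $\deg P<q$, so the first two claims follow from Lagrange interpolation. For $k>q$ we have $|w^k-w^i|\le w^i$. The factor of index $i$ is thus at most $1/(1-w^{j-i})$ in absolute value if $i<j$, and at most $w^{i-j}/(1-w^{i-j})$ if $i>j$. Taking the product gives the bound with $C_\tau=\prod_{i\ge1}(1-w^i)^{-2}$.
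\end{proof}

\end{document}
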